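\documentclass[a4paper,reqno,oneside]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\colg}{\mathrm{col}_g}
\newcommand{\cost}{\mathrm{cost}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}

\LARGE The game chromatic number of planar graphs is at most 14
\vspace{8mm}

\small

\begin{minipage}{0.9\linewidth}
\textsc{Abstract.}
Two players alternately extend a proper partial coloring of a graph $G$, one vertex at a time. The first player wants to color the whole graph and the second wants to prevent this. The \textit{game chromatic number $\chi_g(G)$} is the least number of colors with which the first player can force a win.

The game was invented for coloring maps, and its oldest open problem is to determine how many colors are needed on planar graphs. The best known upper bound is $17$, due to Zhu [Journal of Combinatorial Theory B 2008]. In this paper we show that $14$ colors suffice. The bound holds even for the game coloring number, where it halves the gap to the known lower bound of $11$.
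\end{minipage}

\vspace{5mm}
\end{center}


\section{Introduction}\label{sec:intro}

Two players, Maker and Breaker, are given a finite simple graph $G$ and $k$ colors. Starting with Maker, they alternately pick an uncolored vertex and give it a color that occurs on none of its neighbors. Maker wins once every vertex has a color, and Breaker wins once some uncolored vertex has neighbors of all $k$ colors. The least $k$ for which Maker can force a win is the {\em game chromatic number} $\chi_g(G)$.

For dense random graphs this parameter is known asymptotically: by results of Bohman, Frieze and Sudakov~\cite{bfs} and of Keusch and Steger~\cite{ks}, it is twice the chromatic number. The question that gave rise to the game, however, is still open. Brams proposed it as a game on maps, see Gardner~\cite{gardner}, and Bodlaender~\cite{bodlaender} later reinvented it for graphs. How many colors does Maker need on a planar graph? Kierstead and Trotter~\cite{kt} proved that $33$ colors are enough. This was lowered to $30$ by Dinski and Zhu~\cite{dz}, to $19$ by Zhu~\cite{zhu99}, to $18$ by Kierstead~\cite{kierstead}, and in 2008 to $17$ by Zhu~\cite{zhu08}. The survey~\cite{bgkz} is devoted to this problem.

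The last three bounds come from a game without colors. In the {\em marking game}, Maker and Breaker alternately mark an unmarked vertex of $G$, again with Maker moving first. The {\em game coloring number} $\colg(G)$, introduced in~\cite{zhu99}, is the least $s$ such that Maker can guarantee that at all times every unmarked vertex has fewer than $s$ marked neighbors. If she selects her vertices in the coloring game by such a strategy, then she wins with any number $k\ge \colg(G)$ of colors. In particular $\chi_g(G)\le\colg(G)$. To our knowledge, the best bounds for planar graphs are the following.

\begin{thm}[Zhu~\cite{zhu08}; Wu and Zhu~\cite{wz}]\label{thm:known}\hfill
\begin{itemize}
\item[(a)] Every planar graph $G$ satisfies $\colg(G)\le 17$.
\item[(b)] There exists a planar graph $G$ with $\colg(G)\ge 11$.
\end{itemize}
\end{thm}

Our main result closes half of this gap.

\begin{thm}\label{thm:main}
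Every planar graph $G$ satisfies $\colg(G)\le 14$.
\end{thm}

\begin{cor}
For every planar graph $G$ and every $k\ge14$, Maker wins the coloring game on $G$ with $k$ colors. In particular, $\chi_g(G)\le14$.
\end{cor}

The proofs in \cite{kierstead,zhu08} take the graph apart by repeatedly removing a single vertex or a small configuration. They must therefore pay for vertices with five remaining neighbors, although a planar graph has fewer than three edges per vertex. We remove blocks of unbounded size and spread the cost evenly inside each block. As a result, our bound is governed by the average given by Euler's formula.

Section~\ref{sec:outline} describes Maker's strategy and states the two lemmas that produce the blocks. In Section~\ref{sec:proofs} we prove these lemmas and deduce Theorem~\ref{thm:main}. The argument uses nothing beyond basic facts about plane graphs.


\section{Outline of Proof Strategy}\label{sec:outline}

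As in~\cite{ks}, we separate the game from the structure of the graph. We first analyze a simple strategy that tolerates a few exceptions at every vertex. The remaining task is to distribute these exceptions so that no vertex receives too many.

A {\em plan} for a graph $G$ specifies for every vertex $w$
\begin{itemize}
\item a set $Z(w)\subseteq V(G)\setminus\{w\}$, whose elements need not be neighbors of $w$, and
\item a list $L(w)$, consisting of some distinct elements of $Z(w)$ (possibly none), followed by $w$ itself.
\end{itemize}
Let $w$ be a neighbor of $u$. If $u$ occurs in $L(w)$, we call $w$ {\em harmless} for $u$ when all entries of $L(w)$ before $u$ lie in $Z(u)$. If $u$ does not occur in $L(w)$, we call $w$ harmless for $u$ when all entries of $L(w)$, including $w$, lie in $Z(u)$. All other neighbors of $u$ are {\em harmful} for $u$. We put
\[
\cost(u):=2|Z(u)|+|\{w\in N_G(u): w\text{ is harmful for }u\}|.
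\]

The next lemma turns a plan into a strategy. It is a version of the activation strategy of Kierstead~\cite{kierstead}, which has its roots in \cite{fkkt,zhu99}. Individual preference lists were introduced into this strategy by Zhu~\cite{zhu08}, and orientations with directed cycles were used by Kierstead and Yang~\cite{ky} in asymmetric marking games. The count at the end of the proof is in the spirit of Zhu's bound for partial $k$-trees~\cite{zhu00}.

\begin{lem}\label{l:strategy}
If $G$ has a plan in which every vertex has cost at most $K$, then $\colg(G)\le K+2$.
\end{lem}

\begin{proof}
Maker keeps track of the game by placing chips on vertices. Chips are never moved or removed. When a vertex $w$ {\em fires}, a new chip is placed on the first unmarked vertex of $L(w)$, or on $w$ if all entries of $L(w)$ are marked. Maker observes two rules.
\begin{itemize}
\item An unmarked vertex that receives its first chip fires immediately.
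\item An unmarked vertex that receives its second chip is marked by Maker. This ends her turn.
\end{itemize}
At the start of her turn, the vertex that Breaker has just marked fires, unless it has fired before. If this does not put a chip on an unmarked vertex, or if it is the first turn of the game, she places a chip on an arbitrary unmarked vertex.

Since $L(w)$ contains $w$, an unmarked vertex that fires always puts its chip on an unmarked vertex. No vertex fires twice. Hence every turn of Maker ends with a marking, and the strategy is well-defined. No vertex ever carries more than two chips. Indeed, a marked vertex can receive a chip only from itself, and only if Breaker marked it while it had no chip.

Consider the position after a turn of Maker, and let $u$ be unmarked. At this point every marked vertex has fired. Let $w$ be a marked neighbor that is harmless for $u$. As $u$ was unmarked when $w$ fired, the chip of $w$ was placed in $Z(u)\cup\{u\}$.

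If $u$ carries no chip, then $Z(u)\cup\{u\}$ carries at most $2|Z(u)|$ chips. Otherwise $u$ carries exactly one chip, and $Z(u)\cup\{u\}$ carries at most $2|Z(u)|+1$ chips. In the latter case $u$ has fired, and all entries of $L(u)$ lie in $Z(u)\cup\{u\}$, so one of these chips comes from $u$ itself. In both cases $u$ has at most $2|Z(u)|$ marked harmless neighbors, and thus at most $\cost(u)\le K$ marked neighbors. Breaker's next move adds at most one. So no unmarked vertex ever has $K+2$ marked neighbors.
\end{proof}

It remains to find, for every planar graph, a plan in which all costs are at most $12$. We construct it in stages. In each stage we have a set $S$ of vertices that are not yet treated, and a plane multigraph $H$ on $S$ which records the edges of $G[S]$ and the connections through treated vertices. We orient $H$ and treat a nonempty block $B\subseteq S$. For $u\in B$, the set $Z(u)$ will consist of the out-neighbors of $u$.

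Let us describe informally what this costs. An edge of $H$ costs two units at its tail, and one further unit at each end because its ends may be harmful for each other. On the other hand, every vertex can use its list to become harmless for one neighbor of its choice. Since there are fewer than three edges per vertex, the average cost is below $3\cdot4-1=11$. We first balance these costs while allowing the two ends of an edge to share the two units of the tail. Afterwards we round to an orientation.

We now make this precise. A plane multigraph $H$ is {\em admissible} if it is connected, has no loops, has at least three vertices, and all its faces have length at least three. Here the length of a face is the length of its boundary walk, and the unbounded face is included. For a vertex $u$, let $q(u)$ be the number of faces of length at least four that are incident with $u$.

Every edge of $H$ owns two {\em coins}. A {\em distribution} $x$ places each coin on one of the two ends of its edge, and $x(u)$ denotes the total number of coins on $u$. A {\em choice function} $f$ maps every vertex of $H$ to one of its neighbors. Given $x$ and $f$, the {\em load} of $u$ is
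\begin{equation}\label{eq:load}
\lambda(u):=x(u)+q(u)+\deg_H(u)-|f^{-1}(u)|.
\end{equation}
In Section~\ref{sec:balance} we show that the loads can always be balanced on some block.

\begin{lem}\label{l:balance}
Let $H$ be admissible. Then there exist a distribution $x$, a choice function $f$ and a nonempty set $B\subseteq V(H)$ such that, with $U:=V(H)\setminus B$,
\begin{itemize}
\item[$(i)$] $\lambda(u)\le 11$ for all $u\in B$,
\item[$(ii)$] every edge between $B$ and $U$ has both coins on its end in $B$, and
\item[$(iii)$] $f(w)\in U$ for every vertex $w$ of $H$ that has a neighbor in $U$.
\end{itemize}
\end{lem}

Conditions $(ii)$ and $(iii)$ will ensure that the block leaves no cost behind for the later stages.

Two obstacles remain. First, an edge with one coin on each end has to be given a direction. Second, call a face of an oriented plane multigraph {\em cyclic} if it is bounded by a directed cycle of length three. A treated vertex adjacent to the three corners of a cyclic face may be harmful for one of them. The following lemma, proved in Section~\ref{sec:round}, shows that a single extra unit per vertex pays for both obstacles at once.

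\begin{lem}\label{l:round}
Let $H$ be admissible and let $x$ be a distribution. Let $U\subseteq V(H)$ be such that every edge with exactly one end in $U$ has both coins on its other end. Then we can orient $H$, and assign every cyclic face to one of its three vertices, such that
\begin{itemize}
\item[$(i)$] every edge with exactly one end in $U$ is directed towards $U$, and
\item[$(ii)$] $2\deg^+_H(u)+c(u)\le x(u)+1$ for every vertex $u$, where $c(u)$ is the number of cyclic faces assigned to $u$.
\end{itemize}
\end{lem}

In Section~\ref{sec:proofofthm} we apply the two lemmas repeatedly and assemble the plan.


\section{Proofs}\label{sec:proofs}

\subsection{Properties of plane multigraphs}\label{sec:plane}

We begin by bounding the average load.

\begin{lem}\label{l:euler}
Let $H$ be admissible with $n$ vertices. Then every distribution and every choice function satisfy
\[
\sum_{u\in V(H)}\lambda(u)\;\le\;11n-24.
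\]
\end{lem}

\begin{proof}
Let $e$ be the number of edges and let $\ell(F)$ be the length of a face $F$. By Euler's formula there are $2-n+e$ faces. Their lengths add up to $2e$, so
\[
\sum_F(\ell(F)-3)=3n-6-e.
\]
All terms on the left are nonnegative, and $\ell\le4(\ell-3)$ for $\ell\ge4$. Hence $\sum_u q(u)\le 4(3n-6-e)$. Summing (\ref{eq:load}) over all vertices gives
\[
\sum_u\lambda(u)\;\le\;2e+4(3n-6-e)+2e-n\;=\;11n-24.\qedhere
\]
\end{proof}

Next we construct the multigraph used in one stage. Similar auxiliary graphs appear in \cite{kierstead,zhu08}. We keep parallel edges unless they bound a face, so that different treated vertices are represented by different faces.

\begin{lem}\label{l:skeleton}
Let $G$ be planar and let $S\subseteq V(G)$ with $|S|\ge3$. Then there is an admissible plane multigraph $H$ with vertex set $S$ and the following properties.
\begin{itemize}
\item[$(i)$] Vertices of $S$ that are adjacent in $G$ are adjacent in $H$.
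\item[$(ii)$] If $w\in V(G)\setminus S$ has exactly two neighbors in $S$, then these are adjacent in $H$.
\item[$(iii)$] If $w\in V(G)\setminus S$ has at least three neighbors in $S$, then $H$ has a face $F_w$ bounded by a cycle with vertex set $N_G(w)\cap S$. The faces $F_w$ are pairwise distinct.
\end{itemize}
\end{lem}

\begin{proof}
Fix a plane drawing of $G$. Delete all edges that have no end in $S$, and all vertices outside $S$ that have at most one neighbor in $S$. Every remaining vertex $w\notin S$ is now the center of a star whose leaves lie in $S$. If this star has two leaves, we regard it as a single edge between them. If it has at least three leaves, we thicken it to a thin closed disc that has the leaves on its boundary and meets the rest of the drawing, including the other discs, only in these leaves. We erase the star and add the boundary of the disc as a cycle through the leaves. The interior of the disc is the face $F_w$. This gives a loopless plane multigraph on $S$ satisfying $(i)$--$(iii)$.

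As long as this multigraph is disconnected, some face is incident with two components, and we join them by an edge inside this face. Such a face is none of the $F_w$, so $(i)$--$(iii)$ are preserved. Then, as long as some face is bounded by just two parallel edges, we delete one of them. The face on the other side of the deleted edge grows, but its boundary walk visits the same vertices in the same order as before. Thus connectivity and $(i)$--$(iii)$ are preserved again.

In a connected loopless plane multigraph with at least three vertices, a face of length less than three is bounded by two parallel edges. So the final multigraph is admissible.
\end{proof}

\subsection{Proof of Lemma~\ref{l:balance}}\label{sec:balance}

We use augmenting paths, as in the usual proof of Hakimi's theorem~\cite{hakimi} on orientations with bounded out-degrees. Choose $x$ and $f$ so that the {\em excess}
\[
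\sum_{u\in V(H)}\max\{\lambda(u)-11,\,0\}
\]
is as small as possible. For distinct vertices $u$ and $v$, write $u\leadsto v$ if
\begin{itemize}
\item[(a)] some edge between $u$ and $v$ has a coin on $u$, or
\item[(b)] some neighbor $w$ of $u$ satisfies $f(w)=v$.
\end{itemize}
In case (a) we may move this coin to $v$, and in case (b) we may redefine $f(w):=u$. Either operation lowers $\lambda(u)$ by one, raises $\lambda(v)$ by one, and changes no other load.

Let $U$ be the set of all vertices $v$ for which there is a sequence
\[
u_0\leadsto u_1\leadsto\dots\leadsto u_r=v\qquad\text{with $r\ge0$ and $\lambda(u_0)\ge12$.}
\]
We claim that every $v\in U$ has load at least $11$. Suppose that $\lambda(v)\le10$, and take such a sequence in which all vertices are distinct. Its steps of type (a) use distinct edges. Its steps of type (b) use distinct vertices $w$, because the values $f(w)$ are distinct. So all $r$ operations can be carried out together. This lowers $\lambda(u_0)$ by one, raises $\lambda(v)$ by one and leaves all other loads unchanged. The excess decreases, which is a contradiction.

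By Lemma~\ref{l:euler} some vertex has load less than $11$, so $B:=V(H)\setminus U$ is nonempty. Property $(i)$ holds because $U$ contains all vertices of load at least $12$. Finally, $u\in U$ and $u\leadsto v$ imply $v\in U$. Applied to (a) this gives $(ii)$, and applied to (b) it gives $(iii)$.
\qed

\subsection{Proof of Lemma~\ref{l:round}}\label{sec:round}

We first move the coins to an extreme position without changing the numbers $x(u)$. This step comes from the lattice structure of planar flows and orientations, see Khuller, Naor and Klein~\cite{knk} and Felsner~\cite{felsner}. We then show that the remaining obstacles are arranged like a forest. A related known fact is that minimal Schnyder woods have few cyclic faces, cf.~\cite{zh}.

Consider a cycle of $H$ together with a direction of traversal. Cycles formed by two parallel edges are allowed. We call the cycle {\em available} if each of its edges has a coin on the end at which the traversal enters that edge. To {\em shift} an available cycle means to move, for each of its edges, one such coin to the other end. A shift preserves all numbers $x(u)$. No available cycle contains an edge with exactly one end in $U$, because it would have to leave $U$ along some edge. So shifts also preserve the assumption on $U$.

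As long as there is an available counterclockwise cycle, we shift it. This process terminates. Otherwise some distribution would occur twice. Take the union of the cycles shifted between the two occurrences, and an edge on the boundary of the unbounded face of this union. Each of these cycles that contains the edge traverses it with that face on the right. Hence the coins of this edge were moved at least once, and always in the same direction, which is a contradiction. So we may assume that
\begin{equation}\label{eq:noccw}
\text{no counterclockwise cycle is available.}
\end{equation}

Call an edge {\em split} if it has one coin on each end. We direct every other edge away from the end that holds its coins. This already gives $(i)$. A face is {\em rigid} if it is bounded, has length three, and its edges are not split and form a directed cycle. Such a cycle is available, so by (\ref{eq:noccw}) a rigid face lies to the right of each of its edges. In particular, no two rigid faces share an edge.

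A {\em piece} is a split edge or a rigid face. Let $T$ be the bipartite graph whose nodes are the vertices of $H$ and the pieces, in which every piece is joined to its two or three vertices.

\medskip\noindent
{\bf Claim.} {\em $T$ is a forest.}

\medskip\noindent
Consider a component of $T$ consisting of $n'$ vertices of $H$, $s$ split edges and $t$ rigid faces. Its vertices, its split edges and the edges of its rigid faces form a connected plane multigraph $\Gamma$ with $n'$ vertices and $s+3t$ edges. The $t$ rigid faces are bounded faces of $\Gamma$.

Suppose that $\Gamma$ has a further bounded face $F$. The boundary of $F$ contains a cycle $C$ that encloses $F$. Traverse $C$ counterclockwise, so that $F$ lies to the left of each of its edges. A split edge of $C$ has a coin on both ends. Any other edge of $C$ is incident with one of the $t$ rigid faces. This face differs from $F$, so it lies to the right of the traversal. The edge is therefore traversed in its own direction, and its coins lie on the end where it is entered. Thus $C$ is available, contradicting (\ref{eq:noccw}).

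So $\Gamma$ has exactly $t$ bounded faces, and Euler's formula gives $n'=s+2t+1$. Our component of $T$ then has $n'+s+t=2s+3t+1$ nodes and $2s+3t$ edges. Hence it is a tree, which proves the claim.

\medskip
Root every component of $T$ at a vertex of $H$, in such a way that one root $\rho$ is incident with the unbounded face of $H$. Every piece has degree at least two in $T$, so it has a child. Let every piece {\em select} one of its children. Then no vertex is selected twice, and $\rho$ is not selected at all. We complete the orientation by directing every split edge away from the vertex it has selected. The cyclic faces are assigned as follows.
\begin{itemize}
\item A rigid face is assigned to the vertex it has selected.
\item The unbounded face, if it is cyclic, is assigned to $\rho$.
\item Every other cyclic face has a split edge on its boundary. We {\em charge} the face to one such edge and assign it to the head of that edge.
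\end{itemize}
Every directed cycle of the final orientation is available. By (\ref{eq:noccw}), a bounded cyclic face thus lies to the right of its edges, and so at most one face is charged to each split edge.

It remains to compare $2\deg_H^+(u)+c(u)$ with $x(u)$. An edge that is not split contributes the same amount to both. A split edge with head $u$ contributes one coin to $x(u)$, and this pays for the face that may be charged to it. What is left unpaid is one unit if $u$ was selected by a split edge, one unit if $u$ was selected by a rigid face, and at most one unit if $u=\rho$. At most one of these cases occurs, and it occurs only once. This proves $(ii)$.
\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofofthm}

Let $G$ be planar. By Lemma~\ref{l:strategy} it suffices to construct a plan in which every vertex has cost at most $12$.

\medskip\noindent
{\bf The blocks.}
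Put $S_1:=V(G)$. As long as $|S_i|\ge3$, let $H_i$ be the multigraph that Lemma~\ref{l:skeleton} provides for $G$ and $S_i$. Apply Lemma~\ref{l:balance} to $H_i$ to obtain $x_i$, $f_i$ and $B_i$, and put $S_{i+1}:=S_i\setminus B_i$. Then orient $H_i$ and assign its cyclic faces by Lemma~\ref{l:round}, applied with $x_i$ and $U=S_{i+1}$. We write $q_i$ and $c_i$ for the functions $q$ and $c$ of $H_i$. The two lemmas give the following properties.
\begin{itemize}
\item[(P1)] Every edge of $H_i$ between $B_i$ and $S_{i+1}$ is directed towards $S_{i+1}$.
\item[(P2)] If $w\in S_i$ and $f_i(w)\in B_i$, then $N_G(w)\cap S_{i+1}=\emptyset$.
\item[(P3)] Every $u\in B_i$ satisfies
$2\deg^+_{H_i}(u)+c_i(u)+q_i(u)+\deg_{H_i}(u)-|f_i^{-1}(u)|\le12$.
\end{itemize}
For (P2) we also used Lemma~\ref{l:skeleton}$(i)$. Since the blocks $B_i$ are nonempty, we reach an index $m$ with $|S_m|\le2$. We put $B_m:=S_m$, which may be empty.

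\medskip\noindent
{\bf The plan.}
For $u\in B_i$ with $i<m$, let $Z(u)$ be the set of out-neighbors of $u$ in $H_i$. For $u\in B_m$, let $Z(u):=B_m\setminus\{u\}$. The list $L(w)$ of a vertex $w\in B_j$ consists of, in this order,
\begin{itemize}
\item[(L1)] the sets $N_G(w)\cap B_i$ for $i=m,m-1,\dots,j+1$, each ordered as described below,
\item[(L2)] the vertex $f_j(w)$, provided that $j<m$ and $f_j(w)\in N_G(w)\cap B_j\cap Z(w)$,
\item[(L3)] the vertex $w$.
\end{itemize}
By Lemma~\ref{l:skeleton}$(i)$ and (P1), all vertices in (L1) lie in $Z(w)$. So this is indeed a plan.

The set $N_G(w)\cap B_m$ is ordered arbitrarily. Let $j<i<m$ and put $D:=N_G(w)\cap S_i$. If $D\cap B_i$ is nonempty, we order it as follows.
\begin{itemize}
\item[(O1)] Suppose that $|D|\le2$, or that $|D|=3$ and the face $F_w$ of $H_i$ is not cyclic. By Lemma~\ref{l:skeleton}$(ii)$ and $(iii)$, we can order $D$ so that every vertex has an edge of $H_i$ directed to each earlier vertex. We restrict this order to $D\cap B_i$.
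\item[(O2)] Suppose that $|D|=3$ and $F_w$ is cyclic. Then $D\subseteq B_i$ by (P1). We put the vertex to which $F_w$ is assigned last. The other two vertices are joined by an edge of $F_w$, and we put its head first.
\item[(O3)] If $|D|\ge4$, the order is arbitrary.
\end{itemize}

\medskip\noindent
{\bf The costs.}
First let $u\in B_m$. The list of a neighbor $w\notin B_m$ of $u$ begins with $N_G(w)\cap B_m$, so $w$ is harmless for $u$. Hence $\cost(u)\le3$.

Now let $u\in B_i$ with $i<m$. Consider a neighbor $w\in N_G(u)\setminus S_i$, and put $D:=N_G(w)\cap S_i$ as above. The entries of $L(w)$ before $u$ are the vertices of $D\cap S_{i+1}$, and the vertices that precede $u$ in the order of $D\cap B_i$.

In case (O1), the vertices of $D$ are pairwise adjacent in $H_i$. So the former entries lie in $Z(u)$ by (P1), and the latter by the choice of the order. Thus $w$ is harmless for $u$. In case (O2), $w$ is harmless for $u$ unless $F_w$ is assigned to $u$. In case (O3), $F_w$ is a face of length at least four that is incident with $u$. Since the faces $F_w$ of $H_i$ are pairwise distinct, we conclude that
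\begin{equation}\label{eq:outside}
|\{w\in N_G(u)\setminus S_i: w\text{ is harmful for }u\}|\;\le\;c_i(u)+q_i(u).
\end{equation}

Next consider a neighbor $w\in N_G(u)\cap S_i$ with $f_i(w)=u$. We claim that $w$ is harmless for $u$. By (P2) we have $N_G(w)\cap S_{i+1}=\emptyset$, so part (L1) of $L(w)$ is empty. There are three cases.
\begin{itemize}
\item If $w\in S_{i+1}$, then part (L2) is empty as well, since it could only contain a vertex of $N_G(w)\cap S_{i+1}$. Hence $L(w)=(w)$, and $w\in Z(u)$ by (P1).
\item If $w\in B_i$ and $u\in Z(w)$, then $L(w)=(u,w)$.
\item If $w\in B_i$ and $u\notin Z(w)$, then $L(w)=(w)$. Moreover $w\in Z(u)$, because $u$ and $w$ are adjacent in $H_i$.
\end{itemize}
In each case $w$ is harmless for $u$, as claimed. Both $N_G(u)\cap S_i$ and $f_i^{-1}(u)$ are contained in $N_{H_i}(u)$, and therefore
\begin{equation}\label{eq:inside}
|\{w\in N_G(u)\cap S_i: w\text{ is harmful for }u\}|\;\le\;\deg_{H_i}(u)-|f_i^{-1}(u)|.
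\end{equation}

Finally, $|Z(u)|\le\deg^+_{H_i}(u)$. Together with (\ref{eq:outside}), (\ref{eq:inside}) and (P3) this yields $\cost(u)\le12$. Lemma~\ref{l:strategy} now gives $\colg(G)\le14$.
\qed


\section{Open Questions}

By Theorems~\ref{thm:known} and~\ref{thm:main}, the largest game coloring number of a planar graph is $11$, $12$, $13$ or $14$. We do not know which. The load (\ref{eq:load}) credits each vertex with being harmless for just one chosen neighbor, although a list can be harmless for several. For instance, a vertex $w$ with $L(w)=(w)$ is harmless for every neighbor $u$ with $w\in Z(u)$. Changing such a list affects several loads at once, so the augmenting paths of Section~\ref{sec:balance} do not capture these savings. A way to balance them might lower the bound further.

Our strategy never looks at the colors, and the lower bound of $11$ concerns only the marking game. It remains open whether the largest game chromatic number of a planar graph is smaller than the largest game coloring number.

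\end{document}
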